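\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}_\delta}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}

\title{Higgs Fields and Smoothness of Moduli Spaces\\ on Non-K\"ahler Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

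\begin{abstract}
We consider non-K\"ahler principal elliptic surfaces over a curve of genus at least two. For every determinant and second Chern class, we give a necessary and sufficient condition for the existence of non-trivial stable rank-2 Vafa--Witten pairs, and one for the smoothness of the moduli space of stable rank-2 bundles. When the determinant corresponds to a general primitive cover of an elliptic curve, of any genus and degree, the moduli space is smooth precisely in the non-filtrable range. Both implications can fail on special surfaces. This completes, and in part corrects, a theorem of Boulter and Moraru.
\end{abstract}

\section{Introduction}

Let $\pi:X\to B$ be a non-K\"ahler principal elliptic surface with fibre $T$ over a curve of genus $g\geq2$, and fix a Gauduchon metric on $X$. A \emph{Vafa--Witten pair} $(E,\phi)$ consists of a holomorphic vector bundle $E$ and a \emph{Higgs field} $\phi\in H^0(X,\End E\otimes K_X)$. It is \emph{stable} if the $\phi$-invariant subsheaves of intermediate rank have slope smaller than that of $E$. In this paper $E$ has rank two and Higgs fields are trace-free; the pair is \emph{non-trivial} if $\phi\neq0$. For $\delta\in\Pic(X)$ and $c_2\in\mb Z$, let $\M=\M_{2,\delta,c_2}(X)$ be the moduli space of stable bundles with these invariants, and set
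\[
\Delta=\tfrac12\left(c_2-\tfrac14c_1(\delta)^2\right).
\]
The Higgs fields on a stable bundle are dual to its obstruction space, so their existence is tied to the smoothness of $\M$. Smoothness is always meant as a possibly non-reduced complex space.

Restricting $\delta$ to the fibres gives a map $\gamma:B\to T^*:=\Pic^0(T)$. The quotient of $B\times T^*$ by $(b,t)\mapsto(b,\gamma(b)-t)$ is a ruled surface $\F$ over $B$. Set
\[
e=-\min\{A^2: A\text{ a section of }\F\},\qquad
m=\tfrac14\min\{\deg(\gamma-2f)\mid f:B\to T^*\}.
\]
These are the invariants $e_\delta$ and $m(2,\delta)$ of \cite{BM}, and $-g\leq e\leq0$. Rank-2 bundles exist exactly when $\Delta\geq-e/4$ \cite{BrM1}, \emph{which we assume throughout}. Filtrable ones, that is, those with a rank-1 subsheaf, exist exactly when $\Delta\geq m$ \cite{BL}.

The spaces $\M$ were studied by Teleman \cite{Te} and by Br\^inz\u anescu and Moraru \cite{BrM2}. Boulter and Moraru \cite{BM} constructed non-trivial stable pairs in three cases: $\Delta\geq m$; $4\Delta=-e<g-1$; and $e>2-g$ with $g\geq3$. They state that $\M$ is singular in these cases, and that it is smooth when $g=2$, $e=-2$ and $1/2<\Delta<m$. For $g\geq3$, their theorem says nothing about the non-filtrable range when $e\in\{1-g,-g\}$, which we shall see is the general case. The other part of their paper, on co-Higgs bundles over Hopf surfaces, has since been extended in \cite{Bo3}.

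We settle both questions for all $X$, $\delta$ and $c_2$. The answers involve only curves on $\F$. A section $A$ of $\F$, with normal bundle $N_A$, has as preimage a bisection $S_A\subset B\times T^*$. Suppose that $S_A$ is reduced, and let $\rho:C_A\to B$ be its normalisation. Write
\[
\rho_*\OO_{C_A}=\OO_B\oplus P_A^{-1}.
\]
Then $N_A=P_A(D_A)$ for a natural effective divisor $D_A$ lying under the singularities of $S_A$ (Lemma \ref{sections}). We call $A$ \emph{special} if $S_A$ is reduced and $|K_B\otimes P_A^{-1}|\neq\emptyset$. This means that $C_A$ is the double cover defined by a non-zero holomorphic quadratic differential. Set
\[
\nu=\tfrac14\min\{A^2: A\text{ special},\ P_A\not\simeq K_B\},\qquad k(A)=2\Delta-\tfrac12A^2 .
\]
We have $-e/4\leq\nu\leq m$, and $k(A)$ is an integer.

\begin{definition*}
A special section $A$ is \emph{admissible} for $\Delta$ if one of the following holds:
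\begin{itemize}
\item $k(A)=0$;
\item $k(A)=1$ and some $Z\in|K_B\otimes P_A^{-1}|$ satisfies $Z\not\leq D_A$;
\item $k(A)\geq2$ and $P_A\not\simeq K_B$.
\end{itemize}
It is \emph{tame} if the space $\Sec$ of sections of $\F$ has dimension $h^0(P_A)+\deg D_A$ at $A$.
\end{definition*}

\begin{main}\label{A}
A non-trivial stable Vafa--Witten pair $(E,\phi)$ with $\det E=\delta$ and $c_2(E)=c_2$ exists if and only if $\F$ has an admissible section. In that case $E$ can be chosen stable. The condition holds if $\Delta\geq m$, if $\Delta=\nu$, if $\Delta\geq\nu+1$, and for every $\Delta$ if $e>1-g$.
\end{main}

The same criterion applies to Higgs bundles with $\mc T_X^*$-valued fields. Indeed, $\mc T_X^*$ is an extension of $\OO_X$ by $K_X$, so the two kinds of trace-free field agree on stable bundles, and all bundles with $\Delta<m$ are stable.

\begin{main}\label{B}
The smoothness of $\M$ is determined as follows.
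\begin{enumerate}
\item If $\Delta\geq m$, then $\M$ is smooth if and only if $m=0$ and $\Delta\in\{0,\frac12\}$. Its dimension is then $3g-3$ or $g+3$, respectively.
\item If $\Delta<m$, then $\M$ is smooth if and only if every admissible section $A$ is tame and has either $k(A)=0$, or $k(A)=1$ and $K_B\otimes N_A^{-1}$ globally generated.
\item In particular, $\M$ is singular whenever $\Delta\geq\nu+1$. If $\Delta\notin\{\nu,\nu+\frac12\}$, then $\M$ is smooth if and only if there is no non-trivial stable pair with these invariants.
\end{enumerate}
\end{main}

These conditions can be evaluated completely for general $\gamma$. A cover of an elliptic curve is \emph{primitive} if it does not factor through an isogeny of degree greater than one. Below, ``general'' refers to a dense Zariski open subset of the Hurwitz space of simply branched primitive covers.

\begin{main}\label{C}
Fix any elliptic curve $T^*$ and any $g,n\geq2$. If $\gamma:B\to T^*$ is a general primitive cover of genus $g$ and degree $n$, then $\nu=m=n/4$ and $-e=\min\{n,g'\}$, where $g'\in\{g-1,g\}$ has the parity of $n$. Moreover, the following are equivalent:
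\begin{enumerate}
\item $\M$ is smooth;
\item there is no non-trivial stable Vafa--Witten pair with invariants $\delta,c_2$;
\item $\Delta<m$.
\end{enumerate}
\end{main}

Together with Theorem \ref{A}, this shows that the numbers $g,e,m,\Delta$ force the existence of non-trivial pairs \emph{if and only if} $\Delta\geq m$ or $e>1-g$. In the other direction, no condition on $g,e,\Delta$ excludes such pairs in the non-filtrable range.

\begin{main}\label{D}
For every $g\geq2$ and $e\in\{1-g,-g\}$, there exist $(X,\delta)$ with these invariants and with $m$ arbitrarily large, such that $\nu=-e/4$ and non-trivial stable pairs exist for every $\Delta\geq-e/4$.
\end{main}

Our results differ from the arXiv version of \cite{BM} in two ways. First, singularity is deduced there from the non-vanishing of the obstruction space. However, $\M$ can be smooth of larger than expected dimension, even for $\Delta>0$; see Theorem \ref{B}(1) and Example \ref{ezero}. Second, the smoothness statement for $g=2$, $e=-2$ relies on the assertion, quoted from \cite{Bo1}, that bisections are smooth in the non-filtrable range. That assertion and the smoothness statement both fail in Example \ref{genus2}. The equivalence of smoothness and non-filtrability, announced in the abstract of \cite{Bo2}, therefore holds for general primitive covers but not for all.

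Section \ref{bundles} sets up the spectral construction of \cite{BrM1,BrM3} for arbitrary bisections, and Section \ref{local} gives local criteria for smoothness. Theorems \ref{A} and \ref{B} are proved in Sections \ref{filt} and \ref{nonfilt}. The idea of computing Higgs fields from $\pi_*\End_0E$, and of raising $c_2$ by a single elementary modification, comes from \cite{BM}. Theorems \ref{C} and \ref{D} are proved in Section \ref{covers}. The variation of branch points used there is modelled on the method of Arbarello and Cornalba \cite{AC}; for results on ordinary pencils on general elliptic covers, see \cite{Ke,KL}.

\section{Bundles on principal elliptic surfaces}\label{bundles}

\subsection{Line bundles and bisections}

Write $T_b=\pi^{-1}(b)$. We use the following facts from \cite{Te,BrM1,BrM2}. We have $K_X=\pi^*K_B$ and $\chi(\OO_X)=0$. Every line bundle $L$ has degree zero on the fibres, and so defines $\gamma_L:B\to T^*$. Every holomorphic map $B\to T^*$ arises in this way, and the kernel of $L\mapsto\gamma_L$ is $\pi^*\Pic(B)$. We normalise the metric so that $\deg\pi^*H=\deg H$. Finally, $\Pic^0(X)\simeq\Pic^0(B)\times\mb C^*$. The line bundle $L_a$ given by $a\in\mb C^*$ has degree a fixed non-zero multiple of $\log|a|$, and $\gamma_{L_a}$ is the constant image of $a$ under a covering $\mb C^*\to T^*$.

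Let $A$ be a section with $S_A$ reduced. Denote by $\sigma$ the involution of $C_A$ and by $f:C_A\to T^*$ the projection, so that $f+f\sigma=\gamma\rho$. Set $u=f-f\sigma$. Conversely, a smooth double cover of $B$ with such a map $f\neq f\sigma$ determines a section. The curve $C_A$ may be disconnected, in which case degrees are summed over its components.

\begin{lemma}\label{sections}
For any section $A$, the direct image of $\OO_{S_A}$ on $B$ is $\OO_B\oplus N_A^{-1}$. If $S_A$ is reduced, then $\OO_{S_A}\subset\OO_{C_A}$ gives $N_A=P_A(D_A)$ with $D_A\geq0$, and $\deg u=2A^2$.
\end{lemma}

\begin{proof}
Let $dt$ be a non-zero holomorphic form on $T^*$. Multiplication by $dt$ identifies anti-invariant functions on $B\times T^*$ with invariant relative one-forms, that is, with $\Omega_{\F/B}$. This sheaf restricts to $N_A^{-1}$ on $A$. The discriminant of $S_A\to B$ is thus a section of $N_A^2$. Its divisor pulls back to $2u^*(0)$ on $C_A$, so $2\deg u=4A^2$.
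\end{proof}

If $S_A$ is the union of the graphs of $f_1$ and $f_2=\gamma-f_1\neq f_1$, then $A^2=\deg(f_1-f_2)$ and $P_A=\OO_B$. Such sections are special, and their least self-intersection is $4m$; hence $\nu\leq m$. All sections have $A^2\equiv\deg\gamma\equiv4\Delta\pmod2$. A non-reduced $S_A$ occurs only if $m=0$. In particular, $S_A$ is integral whenever $A^2<4m$.

\begin{lemma}\label{always}
If $S_A$ is reduced, $h^1(N_A)>0$ and $A^2<2g-2$, then $P_A\not\simeq K_B$ and $A$ is admissible for every $\Delta\geq A^2/4$.
\end{lemma}

\begin{proof}
Take $Z=D_A+Z'$ with $Z'\in|K_B\otimes N_A^{-1}|$, and note that $Z'\neq0$.
\end{proof}

\subsection{The spectral construction}

Let $E$ be a rank-2 bundle with $\gamma_{\det E}=\gamma$. We recall from \cite{BrM1} that $\Delta(E)\geq0$, and that $E|_{T_b}$ is semistable except at finitely many points $b$, the \emph{jumps} of $E$. The Jordan--H\"older factors of the semistable restrictions sweep out a bisection $S_A$, and we call $A$ \emph{the section of $E$}. The bundle $E$ is non-filtrable if and only if $S_A$ is integral. If $E$ has no jumps, then $4\Delta(E)=A^2$. We say that $E$ is \emph{regular at $b$} if $E|_{T_b}$ is semistable and not of the form $\lambda\oplus\lambda$, and \emph{regular} if this holds for all $b$.

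The next statement is a form of the twisted Fourier--Mukai correspondence \cite{BrM3,BHT}.

\begin{proposition}\label{spectral}
Bundles $E$ without jumps and with section $A$ correspond bijectively to coherent sheaves $\mc L$ on $B\times T^*$ that are flat over $B$ and have Fitting support $S_A$. The algebra $\pi_*\End E$ is the direct image of $\End\mc L$, and $E$ is regular at $b$ if and only if $\mc L$ is invertible on $S_A$ over $b$. The construction of $E$ from $\mc L$ can be carried out in families over a neighbourhood of $A$ in $\Sec$.
\end{proposition}

\begin{proof}
Over a trivialising open set $U\subset B$, the Fourier--Mukai transform is an equivalence between coherent sheaves on $U\times T^*$ that are finite and flat over $U$, and bundles on $U\times T$ that are fibrewise semistable of degree zero. It commutes with base change. It is given by $\mc L\mapsto \mathrm{pr}_*(\mc P\otimes\mc L)$, where $\mc P$ is a Poincar\'e bundle.

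The obstruction to gluing the local Poincar\'e bundles on $X\times_BS_A$ lies in $H^2(S_A,\OO^*)$, which vanishes by the exponential sequence. The same holds over a neighbourhood of $A$, because $R^2\OO$ and $R^3\mb Z$ vanish for a proper family of curves. Once $\mc P$ is chosen, the local equivalences glue. Finally, $E|_{T_b}$ is regular exactly when the corresponding module of length two is cyclic.
\end{proof}

Suppose that $S_A$ is reduced. Then $\mc L$ is torsion-free of rank one, and $\End\mc L$ lies between $\OO_{S_A}$ and $\OO_{C_A}$. Hence
\begin{equation}\label{conductor}
\pi_*\End_0E=P_A^{-1}(-D_E),\qquad 0\leq D_E\leq D_A,
\end{equation}
and $D_E$ agrees with $D_A$ at every point where $E$ is regular.

Every divisor $0\leq D\leq D_A$ occurs as $D_E$: take for $\mc L$ the algebra $\OO_B\oplus P_A^{-1}(-D)$. This bundle is regular wherever $D$ and $D_A$ agree. Its determinant can be prescribed freely in $\delta\otimes\pi^*\Pic(B)$, because twisting $\mc L$ by a smooth point over $b$ twists $\det E$ by $\OO_X(T_b)$.

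\subsection{Elementary modifications}

Suppose that $E$ jumps at $b$, so that $E|_{T_b}=\lambda\oplus\lambda'$ with $\deg\lambda=k>0$. Set
\[
E^+=\ker(E\to\lambda')\otimes\OO_X(T_b)\supset E .
\]
Up to a twist, this is the allowable elementary modification. We have $E^+/E\simeq\lambda$ and $\Delta(E^+)=\Delta(E)-k/2$ \cite{BrM1}. An endomorphism of $E$ defined near $T_b$ preserves $\lambda\subset E|_{T_b}$, so
\begin{equation}\label{inclusion}
\pi_*\End_0E\subset\pi_*\End_0E^+ .
\end{equation}

Conversely, let $E_0|_{T_b}$ be semistable, and let $E_0\to\lambda$ be a surjection onto a line bundle of degree $k\geq1$ on $T_b$. We call its kernel $E$ a \emph{modification of degree $k$ at $b$}. It satisfies $E^+=E_0$ and $\det E=\det E_0(-T_b)$.

\begin{lemma}\label{modification}
For any $\lambda$ of degree $k$, such a surjection exists if and only if $k\geq2$ or $E_0$ is regular at $b$. It extends to any small deformation of $(E_0,b,\lambda)$. Moreover,
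\[
\pi_*\End_0E=(\pi_*\End_0E_0)(-b).
\]
\end{lemma}

\begin{proof}
The bundle $G=E_0^*|_{T_b}\otimes\lambda$ has $h^0(G)=2k$ and $h^1(G)=0$, which gives the extension statement. If $k\geq2$, then $h^0(G(-x))=2k-2$ for all $x\in T_b$, so a general section vanishes nowhere. If $k=1$, then $G(-x)$ has sections for at most two points $x$. These sections fill $H^0(G)$ exactly when $E_0$ is not regular at $b$.

By \eqref{inclusion}, it remains to find the trace-free endomorphisms $\psi$ of $E_0$ near $T_b$ that preserve $E$. Such a $\psi$ acts on $\lambda$ by a scalar $c$. Then $\psi|_{T_b}-c$ maps the semistable bundle $E_0|_{T_b}$ into a line bundle of degree $-k$, and so vanishes. Taking traces gives $\psi|_{T_b}=0$. The converse is clear.
\end{proof}

Removing jumps one step at a time, we see that $\pi_*\End_0E=P_A^{-1}(-D_E)$ defines an effective divisor $D_E$ for every $E$ with $S_A$ reduced. Writing $h(E)$ for the dimension of the space of Higgs fields, we obtain
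\begin{equation}\label{count}
h(E)=h^0\big(K_B\otimes P_A^{-1}(-D_E)\big)=h^1\big(P_A(D_E)\big).
\end{equation}

\section{Local criteria for smoothness}\label{local}

We call a stable bundle $E$ a \emph{smooth point} if the moduli space with its determinant and second Chern class is smooth at $E$. This is unaffected by tensoring with a line bundle. By Riemann--Roch and Serre duality, the tangent space at $E$ has dimension
\begin{equation}\label{tangent}
h^1(\End_0E)=8\Delta(E)+h(E).
\end{equation}

\begin{lemma}\label{lifting}
The function $h$ is constant near a smooth point. A stable bundle $E$ is a smooth point if and only if every Higgs field on $E$ extends to every deformation of $E$ with fixed determinant over $R_j=\mb C[t]/(t^j)$, for all $j$.
\end{lemma}

\begin{proof}
Near a smooth point, $h$ is constant by \eqref{tangent}. Higgs fields then extend to the universal deformation by Grauert's theorem.

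Conversely, suppose that they extend to a deformation $\mc E$ over $R_j$. Regard $\End_0\mc E$ as a self-dual vector bundle of rank $3j$ on $X$, filtered by $j$ copies of $\End_0E$. It has $h^0=0$ and $h^2=jh(E)$, and hence $h^1=jh^1(\End_0E)$. Comparing dimensions, $H^1(\End_0\mc E)\to H^1(\End_0\mc E\otimes R_{j-1})$ is surjective. By the $T^1$-lifting theorem \cite{Kaw}, this surjectivity for all $j$ and $\mc E$ implies smoothness.
\end{proof}

\subsection{Bundles without jumps}

\begin{proposition}\label{nojump}
Let $S_A$ be integral, and let $E$ be a bundle without jumps and with section $A$. Then $E$ is a smooth point if and only if $\dim_A\Sec=h^0(N_A)$ and $h(E)=h^1(N_A)$. In particular, if $A$ is tame, then every such $E$ is a smooth point. If $A$ is special and some such $E$ with $D_E=0$ is a smooth point, then $A$ is tame.
\end{proposition}

\begin{proof}
By Lemma \ref{sections}, $S_A$ has arithmetic genus $2g-1+A^2$. Since $S_A$ is an integral curve on a smooth surface, line bundles are dense in its compactified Picard scheme \cite{AIK}. Twisting by $\Pic^0(B)$ shows that the map $\mc L\mapsto\det E\in\delta\otimes\pi^*\Pic(B)$ is locally a product. So the bundles without jumps that have section $A$ and a fixed determinant form a family of pure dimension $g-1+A^2$, in which the regular ones are dense.

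Taking the section of a bundle is a holomorphic map near $E$. The moduli space therefore has dimension at most
\[
\dim_A\Sec+g-1+A^2
\]
at $E$. Equality holds at regular bundles, by Proposition \ref{spectral} and the smoothness of the relative Picard scheme of a family of curves. It then holds at $E$ by semicontinuity. Subtracting this number from \eqref{tangent} gives
\[
\big(h^0(N_A)-\dim_A\Sec\big)+\big(h(E)-h^1(N_A)\big).
\]
Both terms are non-negative, which proves the first claim. For the others, note that
\[
\dim_A\Sec\leq h^0(N_A)\leq h^0(P_A)+\deg D_A,
\]
where the second inequality is an equality exactly when $h^1(P_A)=h^1(N_A)$. Now use \eqref{conductor} and \eqref{count}.
\end{proof}

\subsection{Bundles with jumps}

\begin{proposition}\label{simple}
Let $E_0$ be a non-filtrable bundle without jumps.
\begin{enumerate}
\item[(a)] If $E_0$ is a smooth point, then so is every modification $E$ of degree one with $h(E)=h(E_0)-1$.
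\item[(b)] Suppose that $h(E_0)\geq2$ and that, for general $b$, some modification of degree one at $b$ is a smooth point. Then $E_0$ is a smooth point.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Vary $E_0$ in its moduli space. Vary also $b$, $\lambda$ and the surjection up to scale, which gives three more parameters. Twist the kernels by line bundles near $\OO_X$ to keep the determinant fixed. The data can be recovered from the resulting bundle by the operation $E\mapsto E^+$, since $E_0$ is simple. We obtain a family through $E$ of dimension $8\Delta(E_0)+h(E_0)+3=8\Delta(E)+h(E)$, so $E$ is a smooth point.

(b) Let $\mc E_0$ be a deformation of $E_0$ over $R_j$ with fixed determinant, and let $E=\ker(E_0\to\lambda)$ be a smooth point. The surjection lifts to $\mc E_0\to\lambda\otimes R_j$, and its kernel $\mc E$ is a deformation of $E$. A Higgs field on $E_0$ that vanishes along $T_b$ is a Higgs field on $E$, so it extends to $\mc E$.

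The bundle $\mc E|_{T_b}$ contains $\lambda\otimes R_j$, with quotient a deformation of a line bundle of negative degree. As in \eqref{inclusion}, the extended field thus preserves $\mc E_0$. Since $h(E_0)\geq2$, \eqref{count} shows that the fields vanishing along $T_b$ form a hyperplane which moves with $b$. These hyperplanes span, so all Higgs fields extend to $\mc E_0$. Lemma \ref{lifting} applies.
\end{proof}

\begin{proposition}\label{high}
Suppose that $E_0=L_1\oplus L_2$ over a disc around $b$, where the $L_i|_{T_b}$ are non-isomorphic line bundles of degree zero. Let $\phi$ be a Higgs field on $E_0$ that equals $\mathrm{diag}(\alpha,-\alpha)$ over this disc, where the one-form $\alpha$ has a simple zero at $b$. Then no stable modification $E$ of degree $k\geq2$ at $b$ is a smooth point.
\end{proposition}

\begin{proof}
By Lemma \ref{modification}, $\phi$ is a Higgs field on $E$. We find a first-order deformation to which it does not extend. We work over the disc, with a coordinate $z$ centred at $b$.

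The map $L_1|_{T_b}\to\lambda$ is non-zero, since $L_2$ cannot surject onto $\lambda$. It vanishes on a subscheme $Y\subset T_b$ of length $k$, with local ideal $I=(z,s)$. We have an exact sequence
\[
0\to L_1(-T_b)\to E\to I\otimes L_2\to0 .
\]
Set $G=L_1^{-1}\otimes L_2(T_b)$. Restricting an endomorphism to $L_1(-T_b)$ and projecting to $L_2$ gives $\beta:\End_0E\to G$. Near a point of $Y$, this map is $\psi\mapsto v\wedge\psi v$ with $v=(z,s)$. Its image is therefore $I^2\otimes G$. Moreover,
\begin{equation}\label{bracket}
\beta([\phi,\psi])=-2\alpha\,\beta(\psi).
\end{equation}

The bundle $G$ has no cohomology on the fibres near $T_b$, and $R^1\pi_*$ is right exact. So $\beta$ induces a surjection of $\OO_{B,b}$-modules
\[
R:=(R^1\pi_*\End_0E)_b\longrightarrow Q:=H^0(G/I^2G).
\]
Since $(I^2:z)=I$, the module $zQ$ is killed by $z$ and has dimension $k\geq2$. It is therefore not cyclic. On the other hand, $R$ has rank one, so $R$ modulo torsion is cyclic. Hence some torsion element $r\in R$ has $z\beta(r)\neq0$.

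Extend $r$ by zero to a global section of $R^1\pi_*\End_0E$. By the Leray spectral sequence, it lifts to $\xi\in H^1(X,\End_0E)$. By \eqref{bracket}, $[\phi,\xi]\neq0$ in $H^1(X,\End_0E\otimes K_X)$. This class is the obstruction to extending $\phi$ along $\xi$, and Lemma \ref{lifting} concludes the proof.
\end{proof}

\section{Higgs bundles in the filtrable range}\label{filt}

In this section, $\Delta=m+k/2$ with $k\geq0$. The existence statements below are due to \cite{BM}; we repeat the constructions in order to decide smoothness.

\begin{proposition}\label{filtsing}
If $m>0$ or $k\geq2$, then $\M$ has a singular point $E$ with $h(E)=g-1$.
\end{proposition}

\begin{proof}
Suppose that $E$ contains saturated line bundles $K_1,K_2$ with $\gamma_{K_1}\neq\gamma_{K_2}$. Restriction to a general fibre shows that every rank-1 subsheaf lies in one of them. It thus suffices to test stability on $K_1$ and $K_2$.

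We use line bundles $L_1,L_2$ with prescribed product such that $u=\gamma_{L_1}-\gamma_{L_2}$ has degree $4m$. Twisting them by $L_a^{\pm1}$, we can put $\deg L_1-\deg L_2$ in any given open interval while translating $u$ by a general constant. So $u$ has $4m$ simple zeros $b_i$, and
\[
H^1(X,L_1\otimes L_2^{-1})=H^0\big(B,R^1\pi_*(L_1\otimes L_2^{-1})\big)=\bigoplus\mb Ce_i ,
\]
with $e_i$ supported at $b_i$. The extension of $L_2$ by $L_1$ with class $\sum a_ie_i$ is regular at $b_i$ if $a_i\neq0$, and splits near $T_{b_i}$ otherwise. By \eqref{conductor}, its divisor $D_E$ is $\sum_{a_i\neq0}b_i$.

Suppose first that $k\geq1$. Let $b$ be a simple zero of a holomorphic one-form $\alpha$ on $B$. Choose
\[
L_1\otimes L_2=\delta(T_b),\qquad|\deg L_1-\deg L_2|<1,\qquad u(b)\neq0 .
\]
Let $E$ be a modification of $L_1\oplus L_2$ of degree $k$ at $b$. Then $K_i=L_i(-T_b)$, so $E$ is stable, and $h(E)=h^0(K_B(-b))=g-1$. If $k\geq2$, then $E$ is singular by Proposition \ref{high}. If $k=1$ and $m>0$, deform $L_1\oplus L_2$ to the extension with class $te_1$. As $u$ is a general translate, $h^0(\OO_B(b+b_1))=1$. For $t\neq0$, the modification then has $h=h^0(K_B(-b-b_1))=g-2$. So $E$ is singular by Lemma \ref{lifting}.

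Now suppose that $k=0$ and $m>0$. Then $4m\geq2$, because $g\geq2$. Choose $L_1\otimes L_2=\delta$ and $0<\deg L_2-\deg L_1<2$. The extension $E$ with class $e_1$ has $K_1=L_1$ and $K_2=L_2(-T_{b_1})$. So it is stable, with $h(E)=g-1$. If $B$ has a hyperelliptic involution $\iota$, then $u+u\iota$ is constant, and non-zero for a general translate. Hence $h^0(\OO_B(b_1+b_2))=1$ in all cases. The extensions with class $e_1+te_2$, $t\neq0$, have $h=g-2$, so $E$ is singular.
\end{proof}

\begin{proposition}\label{filtsmooth}
Let $m=0$. If $\Delta=0$, then $\M$ is smooth of dimension $3g-3$, and $h=3g-3$ on $\M$. If $\Delta=\frac12$, then $\M$ is smooth of dimension $g+3$, and $h=g-1$ on $\M$. Both spaces are non-empty.
\end{proposition}

\begin{proof}
After a twist, $\gamma=0$ and $\F=B\times\mb P^1$. As $g>0$, every section with $A^2\leq2$ is constant. Thus $S_A=B\times Y$ with $Y\subset T^*$ of length two. By Proposition \ref{spectral}, $H^0(\OO_Y)$ acts on any bundle $E_0$ without jumps and with section $A$. There are three possibilities:
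\begin{enumerate}
\item[(i)] $Y$ is reduced, and $E_0=L_1\oplus L_2$ is regular;
\item[(ii)] $Y$ is non-reduced and its nilpotent generator acts by $\theta\neq0$, in which case $\theta$ vanishes on every fibre where $E_0$ is not regular;
\item[(iii)] $Y$ is non-reduced and $\theta=0$, so that $E_0=L\otimes\pi^*W$ for a rank-2 bundle $W$ on $B$.
\end{enumerate}

Let $\Delta=0$. A stable bundle is simple, and hence of type (iii). Any line bundle mapping non-trivially to $\pi^*W$ is a pullback, so $\pi^*W$ is stable if and only if $W$ is. Then $h=h^0(\End_0W\otimes K_B)=3g-3$. Varying $W$ gives a family of this dimension, so $\M$ is smooth by \eqref{tangent}.

Let $\Delta=\frac12$. Every $E\in\M$ is a modification of degree one, at some $b$, of a bundle $E_0$ that is regular at $b$. This excludes (iii). In case (ii), set $L=\ker\theta$. Then $\theta$ induces a non-zero map $\det E_0\otimes L^{-1}\to L$. If this map vanished on a fibre, we would have $2\deg L\geq\deg E_0+1$, and $L(-T_b)$ would destabilise $E$. So $E_0$ is regular in both cases, and $\pi_*\End_0E_0=N_A^{-1}=\OO_B$. Therefore $h(E)=g-1$, and the tangent space has dimension $g+3$.

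In case (i), the data $L_1\in\Pic(X)$, $b$ and $\lambda$ are determined by $E$ up to finite ambiguity. They give a family of dimension $g+3$, whose members are stable when $|\deg L_1-\deg L_2|<1$. In case (ii), the line bundle $\mc L$ extends as $Y$ is deformed to a reduced scheme, so $E$ is a limit of bundles from case (i). Hence $\dim_E\M\geq g+3$ everywhere.
\end{proof}

\section{Higgs bundles in the non-filtrable range}\label{nonfilt}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\Delta\geq m$. By Section \ref{filt}, some stable bundle has a non-zero Higgs field. A section with $A^2=4m$ and $P_A=\OO_B$ is admissible, because $|K_B|$ is infinite. We may therefore assume that $\Delta<m$, so that all bundles under consideration are non-filtrable and stable.

Let $E\in\M$ have section $A$ and $h(E)>0$. By \eqref{count}, some $Z\in|K_B\otimes P_A^{-1}|$ contains $D_E$. The integer $k(A)$ is the sum of the degrees of the steps $E\mapsto E^+$ needed to remove all jumps. If $k(A)\geq1$, Lemma \ref{modification} applied to the last step gives $D_E\neq0$, so $P_A\not\simeq K_B$. If $k(A)=1$, then $E$ is a modification at $b$ of a bundle $E_0$ that is regular at $b$. Thus $D_E=D_{E_0}+b\not\leq D_A$. In every case $A$ is admissible.

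Conversely, let $A$ be admissible and set $k=k(A)$. If $k=0$, take $E$ without jumps and with $D_E=0$. If $k=1$, there are $Z$ and $b$ with $Z\geq(d+1)b$, where $d$ is the multiplicity of $b$ in $D_A$. Take $E_0$ regular at $b$ with $D_{E_0}=db$. If $k\geq2$, take $b$ in the support of some $Z$, and $E_0$ with $D_{E_0}=0$. In the last two cases, arrange that $\det E_0=\delta(T_b)$ and let $E$ be a modification of degree $k$ at $b$. Then $E\in\M$ and $D_E\leq Z$, so $h(E)>0$.

A section computing $\nu$ is admissible for $\Delta=\nu$ and for $\Delta\geq\nu+1$. If $e>1-g$, a section with $A^2=-e$ has $\chi(N_A)<0$, and Lemma \ref{always} applies.
\end{proof}

For Theorem \ref{B} we need one more fact, an instance of bend-and-break.

\begin{lemma}\label{break}
If $\dim_A\Sec\geq2$ and $\dim_A\Sec>\chi(N_A)$, then there is a section $A'$ with $h^1(N_{A'})>0$ and $A'^2<\min\{A^2,2g-2\}$.
\end{lemma}

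\begin{proof}
Let $Q$ be a component of $\Sec$ through $A$ of maximal dimension. The normal bundles of all its members have $h^1>0$. If $Q$ were complete, evaluation at a point of $B$ would be constant on a complete curve in $Q$. By the rigidity lemma, evaluation at every point would be constant on this curve, which is absurd.

Write $\F=\mb P(V)$, so that sections are line subbundles $L\subset V$, with normal bundle $L^{-1}\otimes V/L$. Since $Q$ is not complete, its closure in the Quot scheme contains a subsheaf $L=L'(-D)$ with $L'$ saturated and $D>0$. Let $A'$ be the section given by $L'$. Then $A'^2=A^2-2\deg D$, and semicontinuity gives
\[
h^1(N_{A'}(D))=h^1(L^{-1}\otimes V/L)>0 .
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) follows from Propositions \ref{filtsing} and \ref{filtsmooth}.

(2) Suppose that $\M$ is smooth, and let $A$ be admissible, with $k=k(A)$. Fix a bundle $E_0$ without jumps, with section $A$ and $D_{E_0}=0$. We choose its determinant so that $E_0$ if $k=0$, or its modifications of degree $k$ otherwise, lie in $\M$ up to a twist. If $k=0$, then $A$ is tame by Proposition \ref{nojump}.

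Assume that $k\geq2$. The modifications of degree $k$ at $b$ have $h=h^0(K_B\otimes P_A^{-1}(-b))$. If $h(E_0)=1$, this number jumps at the zeros of the unique section of $K_B\otimes P_A^{-1}$. Such zeros exist because $P_A\not\simeq K_B$, and this contradicts Lemma \ref{lifting}. If $h(E_0)\geq2$, then for general $b$ some section has a simple zero at $b$. Over such a point $S_A$ is unramified, so Proposition \ref{high} gives a singular point. Hence $k\leq1$.

Assume that $k=1$. Some $E\in\M$ with section $A$ has $h(E)>0$. Let $b$ be its jump. Deforming $E^+$ to a regular bundle with section $A$, and using that $h$ is locally constant, we get $h^1(N_A(b))>0$. A regular bundle has modifications of degree one at every $b'\in B$. They have $h=h^1(N_A(b'))$ and move locally with $b'$, so this number is independent of $b'$. It follows that $K_B\otimes N_A^{-1}$ is globally generated and that $h(E_0)\geq h^1(N_A)\geq2$. By Proposition \ref{simple}(b), $E_0$ is a smooth point. So $A$ is tame.

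Conversely, suppose that the stated conditions hold, and let $E\in\M$ have section $A$. If $h(E)=0$, then $E$ is a smooth point. Otherwise $A$ is admissible, by the proof of Theorem \ref{A}, and hence tame. If $k(A)=0$, Proposition \ref{nojump} applies. If $k(A)=1$, the same proposition shows that $E^+$ is a smooth point, whose Higgs fields are the sections of $K_B\otimes N_A^{-1}$. Near the jump $b$, we have $\pi_*\End_0E^+=N_A^{-1}$, since $E^+$ is regular at $b$. Global generation now gives $h(E)=h(E^+)-1$, and Proposition \ref{simple}(a) applies.

(3) If $\Delta\geq\nu+1$, then pairs exist by Theorem \ref{A}. The space $\M$ is singular by (1), or by (2) applied to a section computing $\nu$. If there are no pairs, then $\M$ is smooth. It remains to consider $\Delta<\nu$ when there is an admissible section $A$. By the definition of $\nu$, we have $P_A\simeq K_B$. If $A$ were tame, then
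\[
\dim_A\Sec=g+\deg D_A=\chi(N_A)+1\geq2 .
\]
Lemmas \ref{break} and \ref{always} would then give $4\nu<A^2\leq4\Delta$, a contradiction. So $\M$ is singular by (2).
\end{proof}

Both values excluded in Theorem \ref{B}(3) are genuine exceptions, even in the non-filtrable range.

\begin{example}\label{ezero}
Suppose that $e=0<m$, and let $A^2=0$. Then $C_A$ is connected and $u$ is a constant of order two. So $S_A\to B$ is \'etale, and $N_A=P_A=\epsilon$ has order two. Thus $A$ is tame, $\nu=0$, and $\M$ is smooth for $\Delta=0$.

Translating $f$ by another point of order two gives a section disjoint from $A$, so $\F=\mb P(\OO_B\oplus\epsilon)$. A section of square $2$ meets each of these two sections once. It can therefore exist only if $\epsilon\simeq\OO_B(p-p')$ for some points $p,p'$. This is also the condition for $K_B\otimes\epsilon$ to have a base point. By Theorem \ref{B} and Lemma \ref{always}, for $\Delta=\frac12$ the space $\M$ is smooth if and only if $\epsilon$ is not of this form. In particular, it is smooth if $B$ is not hyperelliptic, although non-trivial pairs exist.

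For instance, let $\gamma$ be a double cover of genus $g\geq4$ of an elliptic curve, followed by an isogeny of degree two. Then $B$ is not hyperelliptic, and $\gamma^*$ has rank one on $H^1(T^*,\mb Z/2)$. So $m>0$. On an \'etale double cover, $\gamma$ becomes divisible by two, which gives a section with $u$ constant. Hence $e=0$.
\end{example}

\section{General and special covers}\label{covers}

\subsection{General covers}

A simply branched cover $\gamma:B\to T^*$ has $2g-2$ ramification points $y_j$ with distinct images $t_j$. The $t_j$ are local coordinates on the Hurwitz space. Primitive covers of this kind exist for all $g,n\geq2$: take as monodromy an $n$-cycle and the identity along two generators of $\pi_1(T^*)$, and $(1\,2)$ around each $t_j$. They have no non-trivial intermediate cover. Indeed, simple branching forces such a cover to be \'etale over $T^*$.

\begin{proposition}\label{general}
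For a general primitive cover $\gamma$ of degree $n$, no special section has $A^2<n$.
\end{proposition}

\begin{proof}
The pairs $(\gamma,A)$ with $A$ special and $A^2<n$ form a constructible subset of a relative Hilbert scheme of finite type. Suppose that this subset dominates a component of the Hurwitz space. By generic smoothness, over a polydisc with coordinates $t=(t_1,\dots,t_{2g-2})$ we obtain holomorphic families
\[
\gamma_t:B_t\to T^*,\qquad\rho_t:C_t\to B_t,\qquad u_t:C_t\to T^*
\]
coming from special sections, with all $C_t$ smooth. Identify $T^*/\pm1$ with $\mb P^1$. Then $u_t$ descends to $\bar u_t:B_t\to\mb P^1$, of degree $2A^2<2n$.

\emph{Step 1: the map $(\gamma_t,\bar u_t):B_t\to T^*\times\mb P^1$ is birational onto its image.} Otherwise $\bar u_t$ factors through $\gamma_t$, by a map $T^*\to\mb P^1$ of degree less than two. So $u_t$ is locally constant. The identity $2f=\gamma\rho+u$ then shows that $\rho^*\gamma^*=0$ on $H^1(T^*,\mb Z/2)$. This is impossible, because $\gamma^*$ is injective and $\ker\rho^*$ has order at most two.

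Let $\xi_j$ be the meromorphic lift of $\partial/\partial t_j$ to the total space of the family $B_t$ that annihilates $\gamma$. Near $y_i$ we can write $\gamma=t_i+w^2$, and then
\[
\xi_j=\frac{\partial}{\partial t_j}-\frac{\delta_{ij}}{2w}\frac{\partial}{\partial w}.
\]
So the only pole of $\xi_j$ is a simple one along $y_j$. Lift $\xi_j$ to the family $C_t$ and set $v_j=\xi_j(u)$, using a flat coordinate on $T^*$. This is an anti-invariant meromorphic function on $C_t$.

\emph{Step 2: for some $t$, the $v_j$ are linearly independent.} Otherwise, on a smaller polydisc, there is a nowhere vanishing holomorphic vector field $\sum a_j(t)\partial/\partial t_j$ with $\sum a_jv_j=0$. Its lift annihilates $\gamma$ and $\bar u$. Along an integral curve, the image of $B_t$ in $T^*\times\mb P^1$ is therefore constant. By Step 1, this image determines $\gamma_t$, and hence the $t_j$. This is a contradiction.

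\emph{Step 3: the $v_j$ span a space of dimension at most $g$.} Fix $t$, and take a non-zero $\phi\in H^0(K_B\otimes P_A^{-1})$. Regard $\phi$ as an anti-invariant section of $\rho^*K_B$. Then $v_j\phi$ is a meromorphic one-form on $B$, and we claim that it has at most a simple pole at $y_j$.

This is clear away from the branch points of $\rho$. Near a branch point, write the family $C_t$ as $s^2=r$. Then $u=c+sa$, where $c$ is constant and $r,a$ are holomorphic on the family $B_t$. Also, $\phi$ is $s$ times a holomorphic form on $B$. The claim follows from
\[
s\,v_j=r\,\xi_j(a)+\tfrac12a\,\xi_j(r).
\]
By the residue theorem, $v_j\phi$ is holomorphic. So multiplication by $\phi$ embeds the span of the $v_j$ in $H^0(K_B)$.

Steps 2 and 3 give $2g-2\leq g$, which proves the proposition for $g\geq3$.

\emph{Step 4: the case $g=2$.} If $C=C_t$ is disconnected, each $v_j$ is given by a function on $B$ with at most one simple pole. It is thus constant, contradicting Step 2. So let $C$ be connected. Write $B$ as $y^2=F(x)$, with hyperelliptic involution $\iota$. Then $\phi=z\,dx/y$, where $z^2$ is a polynomial in $x$ of degree at most two. The involution $\tilde\iota(x,y,z)=(x,-y,z)$ of $C$ has rational quotient. It is thus the hyperelliptic involution of $C$, and varies holomorphically with $t$. Moreover, $u+u\tilde\iota$ is constant on $C$. Applying $\sigma$ shows that this constant is 2-torsion, so it is independent of $t$.

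We have $\iota(y_1)=y_2$ and $\gamma+\gamma\iota=t_1+t_2$. Hence $\xi_1-\xi_2$ is $\iota$-invariant, and $v_1-v_2$ changes sign under $\tilde\iota$. So does $\phi$. The holomorphic form $(v_1-v_2)\phi$ on $B$ is then $\iota$-invariant, and therefore zero. This again contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
As $\gamma$ is primitive, $m>0$ and all $S_A$ are reduced. Proposition \ref{general} gives $n\leq4\nu\leq4m\leq n$. A section with $A^2\leq g-2$ is special, since $\chi(N_A)<0$. Together with $A^2\equiv n\pmod2$ and $-e\leq\min\{n,g\}$, this gives the value of $e$.

If $\Delta<m$, there is no admissible section. So there are no non-trivial pairs by Theorem \ref{A}, and $\M$ is smooth of dimension $8\Delta$. If $\Delta\geq m$, then pairs exist and $\M$ is singular, by Proposition \ref{filtsing}.
\end{proof}

\subsection{Special covers}

Every map $\gamma:B\to T^*$ comes from some pair $(X,\delta)$, so it suffices to construct $\gamma$.

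\begin{proof}[Proof of Theorem \ref{D} for $g\geq3$]
Set $n=-e\in\{g-1,g\}$. Let $\gamma_0:B\to\Gamma$ be a general primitive cover of degree $n$ of an elliptic curve without complex multiplication. Let $\gamma=\vartheta\gamma_0$, where $\vartheta:\Gamma\to T^*$ is an isogeny of odd degree.

The surface $\F$ is the pullback under $\gamma$ of $\Sym^2T^*\to T^*$, which is the projectivisation of a stable bundle of odd degree. Under $\vartheta$, this bundle pulls back to a semistable bundle of odd degree. Such a bundle is unique up to a twist \cite{At}. Hence $\F\simeq\gamma_0^*\Sym^2\Gamma$, and this surface has invariant $-n$ by Theorem \ref{C}.

The sections $x\mapsto\{a,x-a\}$ of $\Sym^2\Gamma$ pull back to sections $A$ with $N_A=\gamma_0^*\OO_\Gamma(p)$, where $p=2a$ is arbitrary. Write $\gamma_{0*}\OO_B=\OO_\Gamma\oplus G$. Then $G$ has rank $n-1\geq1$ and degree $1-g$, so $\deg G(p)=n-g\leq0$. By Atiyah's classification, $h^1(N_A)=h^1(G(p))>0$ for some $p$. As $A^2=n<2g-2$, Lemma \ref{always} shows that $\nu=n/4$ and that $A$ is admissible for all $\Delta\geq n/4$.

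Finally, $\gamma$ is not divisible by two, so $B$ has a non-constant map of degree $4m$ to $T^*$. A fixed curve has only finitely many elliptic quotients of bounded degree \cite{Kan}, whereas $T^*$ takes infinitely many values as $\vartheta$ varies. So $m$ is unbounded.
\end{proof}

The following example completes the proof of Theorem \ref{D}. It uses the standard infinitesimal argument for the density of Noether--Lefschetz loci.

\begin{example}\label{genus2}
Let $g=2$ and $n=-e\in\{1,2\}$. Fix distinct $x_1,\dots,x_4\in\mb C$, and let $(x_5,x_6)$ vary in a small ball $U$. Consider the smooth curves
\[
\Gamma:\ w^2=\prod_{i=1}^4(x-x_i),\qquad B:\ y^2=\prod_{i=1}^6(x-x_i).
\]
Take a ramification point of $x$ as the origin of $\Gamma$, and let $p_i\in B$ lie over $x_i$. The normalisation $C$ of $B\times_{\mb P^1}\Gamma$ is the \'etale double cover $\rho:C\to B$ defined by $\OO_B(p_5-p_6)$. Fix an isogeny $\Gamma\to T^*=\mb C/\Lambda$ of degree $n$, and let $u_0:C\to T^*$ be the composite. Then $u_0\sigma=-u_0$ and $\deg u_0=2n$.

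Let $\epsilon_{ij}\in H^1(B,\mb Z/2)$ be the class of $\sqrt{(x-x_i)(x-x_j)}$. For $i,j\leq4$, the same square roots give the non-zero classes on $\Gamma$. After renumbering, $u_0^*$ sends a suitable basis of $H^1(T^*,\mb Z/2)$ to $(\rho^*\epsilon_{12},\rho^*\epsilon_{13})$ if $n=1$, and to $(\rho^*\epsilon_{12},0)=(\rho^*\epsilon_{12},\rho^*\epsilon_{56})$ if $n=2$. In either case, there is an injective map
\[
\kappa:H^1(T^*,\mb Z/2)\to H^1(B,\mb Z/2)\qquad\text{with }\rho^*\kappa=u_0^* .
\]

We claim that, given $M>0$, one can choose $B$ with a map $\gamma:B\to T^*$ inducing $\kappa$, but with no non-constant map to $T^*$ of degree at most $M$. Consider
\[
\Pi:(x_5,x_6,l)\longmapsto[\,l(x)\,dx/y\,]\in H^1(B,\mb C)\simeq\mb C^4,
\]
where $l$ is a polynomial of degree at most one. The derivative in $x_i$ is the class of $l\,dx/(2(x-x_i)y)$. This form is holomorphic away from $p_i$, and has a double pole at $p_i$ if $l(x_i)\neq0$. Since $h^0(\OO_B(p_5+p_6))=1$, no non-zero form with at most double poles at $p_5,p_6$ is exact. Hence $\Pi$ is a local isomorphism where $l(x_5)l(x_6)\neq0$. For the same reason, no non-zero class remains of type $(1,0)$ throughout $U$.

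Maps $B\to T^*$, up to translation, correspond to classes of type $(1,0)$ in the lattice $H^1(B,\Lambda)$. Those of degree at most $M$ have bounded Hodge norm, so only finitely many classes occur over $U$. Passing to a smaller ball inside $U$, we may assume that no non-zero one occurs. The image of $\Pi$ still contains a non-empty open cone. It therefore meets the coset of $2H^1(B,\Lambda)$ defined by $\kappa$, which proves the claim. We may also assume that $u_0$ takes no 2-torsion value over $p_5$, since this excludes only finitely many $x_5$.

Now $\gamma\rho+u_0$ is zero on $H^1(T^*,\mb Z/2)$, so it equals $2f$ for some $f:C\to T^*$. Then $f+f\sigma=\gamma\rho+c$ and $f-f\sigma=u_0-c$, with $2c=0$. After translating $f$, we obtain a section $A$ with
\[
A^2=n,\qquad P_A=\OO_B(p_5-p_6),\qquad p_5+p_6\in|K_B\otimes P_A^{-1}| .
\]
Here $\deg D_A=n$, so $S_A$ is singular. As $u_0-c$ does not vanish over $p_5$, the point $p_5$ is not in $D_A$. Thus $A$ is admissible for every $\Delta\geq n/4$.

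Since $\kappa$ is injective, no section has square zero, by the argument in Step 1 of Proposition \ref{general}. By parity, $e=-n$ and $\nu=n/4$. Moreover, $4m>M$. This proves Theorem \ref{D} for $g=2$. In particular, for $e=-2$ the space $\M$ is singular throughout the range $\frac32\leq\Delta<m$, by Theorem \ref{B}(3).
\end{example}

\begin{thebibliography}{BrM3}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, Irreducibility of the compactified Jacobian, in \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, Su una congettura di Petri, \emph{Comment. Math. Helv.} 56 (1981), 1--38.

\bibitem[At]{At} M. F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} (3) 7 (1957), 414--452.

\bibitem[BL]{BL} C. B\u anic\u a and J. Le Potier, Sur l'existence des fibr\'es vectoriels holomorphes sur les surfaces non-alg\'ebriques, \emph{J. Reine Angew. Math.} 378 (1987), 1--31.

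\bibitem[Bo1]{Bo1} E. Boulter, Moduli spaces of stably irreducible sheaves on Kodaira surfaces, arXiv:2112.00058.

\bibitem[Bo2]{Bo2} E. Boulter, \emph{Vector bundles on non-K\"ahler elliptic surfaces}, Ph.D. thesis, University of Waterloo, 2023.

\bibitem[Bo3]{Bo3} E. Boulter, Poisson three-folds constructed from co-Higgs bundles on Hopf surfaces, arXiv:2606.12315.

\bibitem[BM]{BM} E. Boulter and R. Moraru, (Co)-Higgs bundles on non-K\"ahler elliptic surfaces, arXiv:2210.09839.

\bibitem[BHT]{BHT} V. Br\^inz\u anescu, A. D. Halanay and G. Trautmann, Vector bundles on non-K\"ahler elliptic principal bundles, arXiv:1008.3365.

\bibitem[BrM1]{BrM1} V. Br\^inz\u anescu and R. Moraru, Holomorphic rank-2 vector bundles on non-K\"ahler elliptic surfaces, arXiv:math/0306191.

\bibitem[BrM2]{BrM2} V. Br\^inz\u anescu and R. Moraru, Stable bundles on non-K\"ahler elliptic surfaces, arXiv:math/0306192.

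\bibitem[BrM3]{BrM3} V. Br\^inz\u anescu and R. Moraru, Twisted Fourier--Mukai transforms and bundles on non-K\"ahler elliptic surfaces, arXiv:math/0309031.

\bibitem[Kan]{Kan} E. Kani, Bounds on the number of non-rational subfields of a function field, \emph{Invent. Math.} 85 (1986), 185--198.

\bibitem[Kaw]{Kaw} Y. Kawamata, Unobstructed deformations: a remark on a paper of Z. Ran, \emph{J. Algebraic Geom.} 1 (1992), 183--190.

\bibitem[Ke]{Ke} M. Kemeny, Projecting syzygies of curves, arXiv:1811.01105.

\bibitem[KL]{KL} A. L. Knutsen and M. Lelli-Chiesa, Pencils on general covers of an elliptic curve, arXiv:2401.03519.

\bibitem[Te]{Te} A. Teleman, Moduli spaces of stable bundles on non-K\"ahler elliptic fibre bundles over curves, \emph{Expo. Math.} 16 (1998), 193--248.

\end{thebibliography}
\end{document}
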